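\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\conv}{\mathop{\rm conv}}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Clm}{Claim}
\newtheorem{Ex}[Thm]{Example}

\title{Weakly modular graphs and affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which affine buildings can be described by weakly modular graphs.
An irreducible affine building, thick or thin, is equivariantly quasi-isometric to a weakly modular graph if and only if its type is not $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.
This answers a question of Hirai and disproves a conjecture of Haettel and Huang.
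We also show that a thick irreducible affine building is quasi-isometric to a Helly graph if and only if its type is classical.
\end{abstract}

Keywords: Weakly modular graph, Helly graph, uniform modular lattice, affine building

\section{Introduction}

{\em Weakly modular graphs}~\cite{BC,Chepoi} include median, modular, bridged and Helly graphs, and provide a common framework for combinatorial nonpositive curvature; see~\cite{CCHO}.
Affine buildings are an important source of them.
A building of type $\tilde C$ is encoded by an orientable modular graph on its vertices~\cite[Section 6.8]{CCHO}.
Hirai~\cite{Hirai} showed that a building $\varDelta$ of type $\tilde A$ is encoded by a uniform modular lattice. The Hasse diagram of this lattice is again an orientable modular graph, and is quasi-isometric to $\varDelta\times\RR$.
He asked \cite[Section 4]{Hirai} whether the other affine buildings can be treated by orientable modular graphs, or at least by weakly modular ones.

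Both graphs inherit the group $\Aut(\varDelta)$ of type-preserving automorphisms of $\varDelta$.
So let us call a graph $G$ a {\em model} of $\varDelta\times\RR^l$ if $\Aut(\varDelta)\times\ZZ^l$ acts on $G$ and there is a quasi-isometry $\varDelta\times\RR^l\to G$ that is equivariant up to a uniformly bounded error.
The best result so far is the following.

\begin{Thm}[{\cite[Theorem C]{HH}}]\label{thm:HH}
Every affine building of type $\tilde A_n$, $\tilde B_n$, $\tilde C_n$, $\tilde D_n$ or $\tilde G_2$ has a weakly modular model.
\end{Thm}

The models of Haettel and Huang are {\em equivariant thickenings}: they contain the $1$-skeleton of the building as a quasi-isometric subgraph.
They conjectured that every building has a weakly modular equivariant thickening~\cite[Conjecture B]{HH}.
Our main theorem decides the existence of models for the four remaining affine types.

\begin{Thm}\label{thm:main}
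For an irreducible affine building $\varDelta$ that is thick or thin, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\varDelta$ has a weakly modular model.
\item[{\rm (b)}] $\varDelta\times\RR^l$ has a weakly modular model for some $l\geq 0$.
\item[{\rm (c)}] The type of $\varDelta$ is not $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.
\end{itemize}
\end{Thm}

The two new parts are Theorem~\ref{thm:E}, which excludes type $\tilde E$, and Theorem~\ref{thm:F}, which gives a weakly modular graph from which a building of type $\tilde F_4$ can be recovered.
In particular the conjecture of Haettel and Huang is false, already for Coxeter complexes.

\begin{Cor}\label{cor:cox}
An affine Coxeter group acts properly and cocompactly on a weakly modular graph if and only if it has no irreducible factor of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.
\end{Cor}

For the orientable half of Hirai's question, no equivariance needs to be assumed.
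The types $\tilde A,\tilde B,\tilde C,\tilde D$ are called {\em classical}.

\begin{Thm}\label{thm:main2}
For a thick irreducible affine building $\varDelta$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\varDelta$ is quasi-isometric to a Helly graph.
\item[{\rm (b)}] $\varDelta\times\RR^l$ is quasi-isometric to a coarsely Helly space for some $l\geq0$.
\item[{\rm (c)}] $\varDelta\times\RR^l$ is quasi-isometric to an orientable modular graph for some $l\geq 0$.
\item[{\rm (d)}] The type of $\varDelta$ is classical.
\end{itemize}
\end{Thm}

What is new here is that the exceptional types fail (b) and (c), and that type $\tilde A$ satisfies (a).
For instance, a uniform lattice in $G_2({\bf Q}_p)$ is a CAT(0) group that is not quasi-isometric to any injective metric space.
On the other hand the building of ${\rm SL}_3({\bf Q}_p)$ is quasi-isometric to a Helly graph, although Haettel~\cite{Hae22} proved that this group (for odd $p$) has no proper cobounded action on an injective space.

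Several earlier works are close to ours.
Munro~\cite{Munro} proved weak modularity for the Coxeter complexes of type $\tilde A_n$ and the buildings of type $\tilde A_3$.
Hagen~\cite{Hagen} and Hoda~\cite{Hoda} determined the cubulated and the Helly crystallographic groups.
The idea of obstructing a group action through an invariant limit norm comes from \cite{Hoda} and \cite{Hae22}.
There the norm is forced to be $l_\infty$; weak modularity allows many more norms, and we need different constraints.
The study of top-dimensional flats in asymptotic cones goes back to Kleiner and Leeb~\cite{KL}, and was used by Haettel~\cite{Hae16} to exclude coarse medians in higher rank.

Section~\ref{sec:pre} collects the known facts that we use.
Section~\ref{sec:wm} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:cox}, and Section~\ref{sec:helly} proves Theorem~\ref{thm:main2}.
Section~\ref{sec:concluding} describes what remains open.

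\section{Preliminaries}\label{sec:pre}

We refer to \cite{CCHO} for graphs and to \cite{AB} for buildings.
Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in the tables of \cite{Bourbaki}.

\subsection{Basic notation}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and $e_i$ for the unit vectors.
The {\em polar} of a convex body $B$ is $B^\circ=\{f\mid \langle f,x\rangle\leq 1\ (x\in B)\}$.
The space $\RR^m$ with the maximum norm is denoted by $l_\infty^m$.
Graphs are simple and connected, but need not be locally finite. A graph is identified with its vertex set under the path metric $d$.

\subsection{Weakly modular and Helly graphs}
A graph is {\em weakly modular} if the following hold for every vertex $u$, every $k\geq1$, and all distinct vertices $v,w$ at distance $k$ from $u$:
\begin{itemize}
\item[(TC)] If $v,w$ are adjacent, they have a common neighbor at distance $k-1$ from $u$.
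\item[(QC)] If $v,w$ are not adjacent and have a common neighbor at distance $k+1$ from $u$, they also have one at distance $k-1$ from $u$.
\end{itemize}
Cartesian products of weakly modular graphs are weakly modular.
Every triple in a weakly modular graph has an equilateral {\em quasi-median} (\cite{Chepoi}; see \cite[Chapter 2]{CCHO}):
\begin{itemize}
\item[(qm)] For vertices $v_1,v_2,v_3$ there are vertices $v_1',v_2',v_3'$ and an integer $m\geq0$ such that
$d(v_i',v_j')=m$ and $d(v_i,v_j)=d(v_i,v_i')+m+d(v_j',v_j)$ for $i\neq j$.
\end{itemize}

\begin{Lem}\label{lem:grid}
In a weakly modular graph, let $v$ and $w$ each lie on a geodesic from $z$ to $u$, with $d(z,v)=d(z,w)=r\leq d(z,u)/2$.
Then there is a vertex $x$ with $d(v,x)\leq r$, $d(w,x)\leq r$ and $d(u,x)=d(u,z)-2r$.
\end{Lem}
\begin{proof}
Let $(p_{i0})_{0\leq i\leq r}$ and $(p_{0j})_{0\leq j\leq r}$ be geodesics from $z$ to $v$ and to $w$.
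For $1\leq i,j\leq r$, choose inductively a common neighbor $p_{ij}$ of $p_{i-1,j}$ and $p_{i,j-1}$ at distance $d(u,z)-i-j$ from $u$.
This is trivially possible if these two vertices coincide, and is possible by (TC) or (QC) otherwise.
Take $x=p_{rr}$.
\end{proof}

A graph is {\em Helly} if every family of pairwise intersecting balls has a common vertex.
A metric space is {\em coarsely Helly} if there is $\delta\geq 0$ such that, for every finite family of points $x_i$ and radii $r_i$ with $d(x_i,x_j)\leq r_i+r_j$, some point $x$ satisfies $d(x,x_i)\leq r_i+\delta$ for all $i$.
Helly graphs and injective metric spaces are coarsely Helly.
A graph is {\em orientable modular} if every triple has a median and the edges can be directed so that opposite edges of each $4$-cycle are parallel.
We use the following result of \cite[Chapter 6]{CCHO}.
\begin{itemize}
\item[(thk)] In an orientable modular graph, join two vertices whenever their gated hull is a dual polar graph. In the resulting graph every finite family of pairwise intersecting balls has a common vertex. If two vertices at distance $j$ are joined, then the original graph contains an isometric $j$-cube.
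\end{itemize}
We also need the {\em tight span} $E(F)\supseteq F$ of a finite metric space $F$; see \cite{Dress} and \cite[Sections 3 and 4]{Lang}.
\begin{itemize}
\item[(ts)] $E(F)$ is injective, that is, $1$-Lipschitz maps into $E(F)$ extend to any larger domain. A $1$-Lipschitz map on $E(F)$ that is isometric on $F$ is isometric. Moreover $E(F)$ is a finite polyhedral complex, and each $m$-cell is isometric to a polytope in $l_\infty^m$ defined by inequalities of the forms $\pm y_i\leq a$ and $\pm y_i\pm y_j\leq a$.
\end{itemize}

\subsection{Affine buildings}
Let $\varDelta$ be an irreducible affine building of dimension $n$, identified with its CAT(0) realization.
An apartment is a Euclidean space $V=\RR^n$ tessellated by an affine Coxeter group $\tilde W=\Lambda\rtimes W$, where $\Lambda$ is a lattice and $W$ is the finite Weyl group.
Any two simplices lie in an apartment.
The building is {\em thin} if it is a single apartment, and {\em thick} if every panel lies in at least three chambers.
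\begin{itemize}
\item[(ret)] For an apartment $\varSigma$ and a chamber $c$ of it, the canonical retraction $\rho_{\varSigma,c}:\varDelta\to\varSigma$ is simplicial and type-preserving, and is an isomorphism on every apartment containing $c$. It is $1$-Lipschitz and preserves the distance to each point of $c$.
\item[(st)] If $\varDelta$ is thin, or is thick with $n\geq3$, then $\Aut(\varDelta)$ is {\em strongly transitive}: for some system of apartments, it is transitive on the pairs of an apartment and a chamber in it. In the thick case this follows from Tits' classification; see \cite[Section 11.9]{AB} and \cite{Weiss}.
\item[(br)] If $\varDelta$ is thick, every wall of an apartment $\varSigma$ bounds a third half-apartment, which forms an apartment (of the complete system) with each half of $\varSigma$.
\item[(dim)] Every asymptotic cone of $\varDelta\times\RR^l$ is a Euclidean building of rank $n+l$ \cite{KL}, and has topological dimension $n+l$ \cite{LS}.
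\end{itemize}

\section{Weakly modular models}\label{sec:wm}

We first show that a weakly modular model produces a very special $W$-invariant norm. We then prove that no such norm exists in type $E$, and finally construct the model for $\tilde F_4$.

\subsection{Weakly modular models $\Rightarrow$ polyhedral norms}

A norm $N$ on a Euclidean space $U$ is an {\em asymptotic retract} of a graph $G$ if there are maps $\iota:U\to G$ and $\pi:G\to U$ with the following property. For every $\epsilon>0$ there is $C$ such that
\begin{align*}
d(\iota x,\iota y)&\leq(1+\epsilon)N(x-y)+C, & N(\pi\iota x-x)&\leq C,\\
N(\pi p-\pi q)&\leq(1+\epsilon)d(p,q)+C
\end{align*}
for all $x,y\in U$ and $p,q\in G$.
Let $W$ act on $V\oplus\RR^l$ trivially on the second summand.

\begin{Lem}\label{lem:retract}
Suppose that $\Aut(\varDelta)$ is strongly transitive and that $G$ is a model of $\varDelta\times\RR^l$.
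Then some $W$-invariant norm on $U=V\oplus\RR^l$ is an asymptotic retract of $G$.
\end{Lem}
\begin{proof}
Let $H=\Aut(\varDelta)\times\ZZ^l$, let $\varphi:\varDelta\times\RR^l\to G$ be the given quasi-isometry, and put
$D(x,y):=\sup_{h\in H}d(\varphi(hx),\varphi(hy))$.
This is an $H$-invariant pseudometric within a constant of $d(\varphi x,\varphi y)$.
Fix an apartment $\varSigma$ of the system in (st), and identify $\varSigma\times\RR^l$ with $U$.
Its stabilizer induces $\tilde W\times\ZZ^l$ on $U$.

Every translation of $U$ is boundedly close to one in $\Lambda\times\ZZ^l$, so it changes $D$ by a uniformly bounded amount.
Hence $x\mapsto D(0,x)$ is subadditive up to a constant, and $N(x):=\lim_{t\to\infty}D(0,tx)/t$ exists.
It is a $W$-invariant norm.
Since $D$ is coarsely Lipschitz, the convergence is uniform on the unit sphere. So for each $\epsilon>0$ there is $C$ with
\begin{equation}\label{eqn:stable}
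|D(x,y)-N(x-y)|\leq\epsilon N(x-y)+C\quad(x,y\in U).
\end{equation}

Let $\rho=\rho_{\varSigma,c}\times{\rm id}$ for a chamber $c$ of $\varSigma$.
Any two points of $\varDelta\times\RR^l$ can be written as $hx,hy$ with $h\in H$ and $x,y\in U$.
On the product of each chamber with $\RR^l$, the map $\rho h$ agrees with an element of $\tilde W\times\ZZ^l$.
So it sends the segment from $x$ to $y$ to a broken line of the same $N$-length, and $N(\rho hx-\rho hy)\leq N(x-y)$.
Since $D(hx,hy)=D(x,y)$, it follows from (\ref{eqn:stable}) that we can take $\iota=\varphi|_U$ and $\pi=\rho\circ\bar\varphi$, where $\bar\varphi$ is a quasi-inverse of $\varphi$.
\end{proof}

\begin{Lem}\label{lem:axioms}
If a norm $N$ on $U$ is an asymptotic retract of a weakly modular graph, then it has the following two properties.
\begin{itemize}
\item[{\rm (N1)}] For $u,v,w\in U$ there are $v',w'\in U$ such that
\begin{gather*}
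N(v-v')+N(v'-w')+N(w'-w)=N(v-w),\\
N(u-v)-N(v-v')=N(u-v')=N(u-w')=N(u-w)-N(w-w').
\end{gather*}
\item[{\rm (N2)}] Let $k\geq r>0$. If $N(v)=N(w)=k$, $N(z-v)=N(z-w)=r$ and $N(z)=k+r$, then there is $x$ with $N(x)\leq k-r$, $N(v-x)\leq r$ and $N(w-x)\leq r$.
\end{itemize}
\end{Lem}
\begin{proof}
For $x\in U$ write $x_t=\iota(tx)$. As $t\to\infty$ we have $d(x_t,y_t)=tN(x-y)+o(t)$ and $\pi(x_t)/t\to x$.
If $p_t,q_t$ are vertices at distance $O(t)$ from $\iota(0)$, then along a subsequence $\pi(p_t)/t$ and $\pi(q_t)/t$ converge to points $p$ and $q$, and $N(p-q)\leq\liminf d(p_t,q_t)/t$.

(N1). Apply (qm) to $u_t,v_t,w_t$, and pass to such a limit.
We obtain points $v',w'$ and reals $a,b,c,m\geq0$ with
\begin{gather*}
N(u-v)=a+m+b,\quad N(u-w)=a+m+c,\quad N(v-w)=b+m+c,\\
N(v-v')\leq b,\quad N(w-w')\leq c,\quad N(v'-w')\leq m,\quad N(u-v'),N(u-w')\leq a+m.
\end{gather*}
By the triangle inequality, all these inequalities are equalities.

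(N2). Put $o=\iota(0)$.
By (qm) for $o,v_t,z_t$, there is a vertex $v_t^*$ on a geodesic from $z_t$ to $o$ with
\[
d(v_t,v_t^*)\leq d(o,v_t)+d(v_t,z_t)-d(o,z_t)=o(t).
\]
Choose $w_t^*$ in the same way.
Let $r_t:=\lfloor\min(rt,d(o,z_t)/2)\rfloor=rt+o(t)$.
After sliding $v_t^*$ and $w_t^*$ by $o(t)$ along their geodesics, both are at distance $r_t$ from $z_t$.
Lemma~\ref{lem:grid} gives a vertex within $r_t$ of both and at distance $(k-r)t+o(t)$ from $o$.
A limit of these vertices is the required $x$.
\end{proof}

\begin{Lem}\label{lem:01}
If $N$ satisfies {\rm (N1)}, then its unit ball $B$ is a polytope, and
\begin{equation}\label{eqn:01}
\langle f,e\rangle\in\{-1,0,1\}
\end{equation}
for every vertex $e$ of $B$ and every vertex $f$ of $B^\circ$.
\end{Lem}
\begin{proof}
Let $e$ be an extreme point of $B$, and let $f$ be the gradient of $N$ at a point $g$ of differentiability.
Apply (N1) to $u=0$, $v=g$, $w=g+te$ with $t>0$.
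As $e$ is extreme, the first equation of (N1) forces $v'=g+t_1e$ and $w'=g+t_2e$ with $0\leq t_1\leq t_2\leq t$.
Consider the convex function $\psi(s)=N(g+se)$.
The other equations say that $\psi$ has average slope $-1$, $0$, $1$ on $[0,t_1]$, $[t_1,t_2]$, $[t_2,t]$ respectively, whenever the interval is nondegenerate.
At least one of them is.
As $t\to0$, all average slopes of $\psi$ inside $[0,t]$ tend to $\psi'(0)=\langle f,e\rangle$. This proves (\ref{eqn:01}) for such $e$ and $f$.

The extreme points span $U$, so there are only finitely many gradients.
The points of differentiability are dense, so $N$ is the maximum of these finitely many linear functions.
Thus $B$ is a polytope and every vertex of $B^\circ$ is a gradient.
\end{proof}

\begin{Ex}
The $1$-skeleton of the Coxeter complex of type $\tilde A_n$ gives the norm $\max_ix_i-\min_ix_i$ on $\RR^{n+1}/\RR(1,\ldots,1)$.
The vertices of $B$ are the nonconstant $0,1$-vectors, and those of $B^\circ$ are the roots $e_i-e_j$. All three values in (\ref{eqn:01}) occur for $n\geq2$.
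\end{Ex}

\subsection{Buildings of type $\tilde E$ have no weakly modular model}

\begin{Thm}\label{thm:E}
Let $W$ be the Weyl group of type $E_6$, $E_7$ or $E_8$, and let $l\geq0$.
No $W$-invariant norm on $V\oplus\RR^l$ satisfies both {\rm (N1)} and {\rm (N2)}.
Consequently, if $\varDelta$ is a thick or thin building of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, then $\varDelta\times\RR^l$ has no weakly modular model.
\end{Thm}

The second statement follows from the first by (st) and Lemmas~\ref{lem:retract} and \ref{lem:axioms}.
We prove the first in two steps.

Let $\Phi\subseteq V$ be the root system, with $\langle\alpha,\alpha\rangle=2$ for all roots.
A vector of $V$ is {\em minuscule} if it is nonzero and its products with the roots lie in $\{-1,0,1\}$.
Such a vector is conjugate to a fundamental weight whose simple root has coefficient $1$ in the highest root.
So the set $M$ of minuscule vectors is empty for $E_8$, is $W\omega_7$ for $E_7$, and is $W\omega_1\cup W\omega_6$ for $E_6$, where $W\omega_6=-W\omega_1$.

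\begin{Lem}\label{lem:reduce}
Suppose that a $W$-invariant norm $N$ on $V\oplus\RR^l$ satisfies {\rm (N1)}.
Then the type is $E_6$, the projection to $V$ does not increase $N$, and the unit ball of $N|_V$ is a multiple of $\conv M$ or of its polar.
\end{Lem}
\begin{proof}
Write vectors as $x=(\bar x,\hat x)\in V\oplus\RR^l$.
Let $e$ and $f$ be vertices of $B$ and $B^\circ$, and let $\alpha,\beta\in\Phi$.
Choose $w\in W$ with $w\beta=\alpha$, and let $s_\alpha$ be the reflection in $\alpha$.
By (\ref{eqn:01}),
\begin{equation}\label{eqn:prod}
\langle\alpha,\bar f\rangle\langle\beta,\bar e\rangle=\langle f,we\rangle-\langle f,s_\alpha we\rangle\in\{0,\pm1,\pm2\}.
\end{equation}
If each of $\bar e$ and $\bar f$ had two different positive products with roots, the left side would take three different positive values.
So if $\bar e$ and $\bar f$ are nonzero, one of them is a multiple of a minuscule vector.
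Hence in one of the polytopes $B,B^\circ$, every vertex has its $V$-component in $\RR M$.
Call this polytope $P$ and the other one $Q$.
Both have vertices with nonzero $V$-component. In particular $M\neq\emptyset$, which excludes $E_8$.

From now on $e$ denotes a vertex of $P$ and $f$ a vertex of $Q$.
After rescaling the summand $V$, we may assume that some $e$ has $\bar e\in M$.
Consider any $f$ with $\bar f\neq0$, moved by $W$ so that $\bar f$ is dominant.
By (\ref{eqn:prod}), $\bar f$ is a nonnegative integer combination of the $\omega_i$.
The difference between the largest and the smallest value of $\langle f,we\rangle$ $(w\in W)$ is at most $2$. It equals $\langle\bar f,\sigma\rangle$, where
\[
\sigma=\begin{cases}
2\omega_7=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7&(E_7),\\
\omega_1+\omega_6=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6&(E_6).
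\end{cases}
\]
Therefore the difference is exactly $2$, and $\bar f$ is $\omega_1$ for $E_7$ and one of $\omega_1,\omega_2,\omega_6$ for $E_6$.
The weight $\omega_1$ of $E_7$ and the weight $\omega_2$ of $E_6$ are the highest roots.
If another vertex of $P$ has its $V$-component in $cM$ with $c>0$, then $c$ is an integer by (\ref{eqn:prod}), and $2c\leq2$ by the same comparison. So $c=1$.
We have shown:
\begin{itemize}
\item[($*$)] Always $\bar e\in M\cup\{0\}$. Always $\bar f\in\Phi\cup\{0\}$ for $E_7$, and $\bar f\in\Phi\cup M\cup\{0\}$ for $E_6$. If $\bar e$ and $\bar f$ are nonzero, then $\max_{w\in W}\langle f,we\rangle=1$.
\end{itemize}

In type $E_7$, put $x=\omega_2/2$.
The highest root has coefficient $2$ at $\alpha_2$, so $\langle\alpha,x\rangle\leq1$ for all roots.
By ($*$), $(x,0)$ lies in $Q^\circ=P$, and so $x\in\conv M$.
But $\langle\omega_2,x\rangle=7/4$, whereas the maximum of $\langle\omega_2,\cdot\rangle$ on $M$ is $\langle\omega_2,\omega_7\rangle=3/2$.
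This excludes $E_7$.

In type $E_6$, put $x=\omega_3/2$. We have
\[
\langle\omega_3,\omega_3\rangle=10/3,\quad\langle\omega_3,\omega_1\rangle=5/3,\quad\langle\omega_3,\omega_6\rangle=4/3,\quad\langle\omega_1,\omega_1\rangle=4/3,
\]
and the highest root has coefficient $2$ at $\alpha_3$.
So $x$ has product at most $1$ with each element of $\Phi\cup M$, and $(x,0)$ is a convex combination of vertices of $P$.
Since $\langle\omega_3,x\rangle=5/3$, only vertices $e$ with $\bar e\in W\omega_1$ occur in it.
Suppose that some $f$ has $\bar f\in M$. Replacing $f$ by $-f$ if necessary, we have $\bar f\in W\omega_1$.
Then ($*$) gives $\langle\hat f,\hat e\rangle=1-4/3$ for every $e$ in the combination.
This is impossible, because the same combination of the vectors $\hat e$ is $0$.

So every $\bar f$ is a root or zero, and hence $M\subseteq P\cap V$.
Thus the projection to $V$ maps $P$ onto $\conv M=P\cap V$.
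Being self-adjoint, it also maps $Q$ into $Q$, and $Q\cap V$ is the polar of $\conv M$ in $V$.
\end{proof}

If $N$ also satisfies (N2), then so does $N|_V$, since we can project the point $x$.
Property (N2) is invariant under scaling.
So the next lemma completes the proof of Theorem~\ref{thm:E}.

\begin{Lem}
In type $E_6$, neither $\conv M$ nor its polar is the unit ball of a norm satisfying {\rm (N2)}.
\end{Lem}
\begin{proof}
Write $V=\RR\theta\oplus\{y\in\RR^6\mid\sum_iy_i=0\}$ with $\langle\theta,\theta\rangle=2$.
Let $\eta_i=e_i-\frac16(1,\ldots,1)$, and let $\eta_S=\sum_{i\in S}\eta_i$ for a $3$-element set $S$.
Then
\[
\Phi=\{\pm\theta,\ \eta_i-\eta_j,\ \pm\theta/2+\eta_S\},\qquad
M=\{\pm\theta/2\pm\eta_i,\ \pm(\eta_i+\eta_j)\}\qquad(i\neq j).
\]
Here $\langle\eta_i,\eta_S\rangle$ is $1/2$ for $i\in S$ and $-1/2$ otherwise.
Put $a_i=\theta/2+\eta_i$ and $b_i=\theta/2-\eta_i$.

Case 1: the unit ball is $\conv M$.
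Then $\langle\alpha,\cdot\rangle\leq N$ for every root $\alpha$. Let
\[
v=a_1+a_2,\quad w=b_3+b_4,\quad z=v+a_5=w+b_6.
\]
All $a_i$ and $b_i$ have product $1$ with $\theta$, so the hypothesis of (N2) holds with $k=2$ and $r=1$.
Suppose that $x$ satisfies its conclusion.
Then $\langle\alpha,x\rangle=1$ for every root $\alpha$ having product $2$ with $v$ or with $w$.
From $\alpha=\theta$ we get $x=\theta/2+y$ with $y\perp\theta$.
From $\alpha=\theta/2+\eta_S$ we get $\sum_{i\in S}y_i=1/2$ whenever $S\supseteq\{1,2\}$ or $S\cap\{3,4\}=\emptyset$.
The first family gives $y_3=y_4=y_5=y_6$, and the second gives $y_1=y_2=y_5=y_6$.
Hence $y=0$, which contradicts these equations.

Case 2: the unit ball is the polar of $\conv M$.
Then $N=\max_{m\in M}\langle m,\cdot\rangle$, and every root has norm $1$.
Consider the roots $\beta_i=\eta_i-\eta_6$ $(i\leq5)$ and $\tau=\theta/2+\eta_{\{1,2,3\}}$. Let
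\[
v=\beta_1+\beta_2+\beta_3,\quad w=3\tau,\quad z=v+\theta+\tau=w+\beta_4+\beta_5.
\]
All of $\beta_i,\theta,\tau$ have product $1$ with $b_6$, so the hypothesis of (N2) holds with $k=3$ and $r=2$.
Suppose that $x$ satisfies its conclusion.
Then $\langle m,x\rangle=1$ for every $m\in M$ having product $3$ with $v$ or with $w$.
This applies to $m_1=-\theta/2-\eta_6$ (with $v$), and to $m_2=\theta/2-\eta_4$ and $m_3=-\eta_4-\eta_6$ (with $w$).
But $m_1+m_2=m_3$, a contradiction.
\end{proof}

\subsection{Buildings of type $\tilde F_4$ $\Rightarrow$ weakly modular graphs}

The Coxeter complex of type $\tilde F_4$ is the barycentric subdivision of the regular honeycomb ${\cal H}=\{3,3,4,3\}$ in $\RR^4$; see~\cite{Coxeter}.
The vertex set of ${\cal H}$ is $\Lambda=\ZZ^4\cup(\ZZ+\half)^4$, and the neighbors of $0$ are the $24$ vectors $\pm e_i$ and $(\pm\half,\pm\half,\pm\half,\pm\half)$.
The $4$-cells are cross-polytopes and the other faces are simplices.
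The group $\tilde W$ is transitive on flags, and contains the signed permutations of coordinates and the translations by $\Lambda$.
We will use the following $4$-cell and one of its facets, given by their vertices:
\[
S_0=\{0,\ (1,1,0,0),\ e_1,\ e_2,\ (\half,\half,\pm\half,\pm\half)\},\qquad
T_0=\{0,\ e_1,\ (\half,\half,\half,\pm\half)\}.
\]

Let $\varDelta$ be any building of type $\tilde F_4$.
Its vertices corresponding to faces of dimension $0,1,2,3,4$ are called {\em points}, {\em lines}, {\em planes}, {\em solids} and {\em symps}, as in incidence geometry.
Two vertices are {\em incident} if they lie in a common simplex.
Let $G(\varDelta)$ be the graph on the points, in which two distinct points are adjacent if they are incident with a common line.
Placing two simplices in an apartment, we see:
\begin{itemize}
\item[(inc)] A point of a line is incident with every plane incident with that line. Two distinct points of a plane or of a solid are adjacent.
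\end{itemize}

\begin{Thm}\label{thm:F}
The graph $G(\varDelta)$ is a weakly modular model of $\varDelta$, and it determines $\varDelta$.
\end{Thm}

For $x\in\RR^4$, let $N(x)$ be the sum of the two largest numbers among $|x_1|,\ldots,|x_4|$.

\begin{Lem}\label{lem:dist}
Canonical retractions do not increase distances in $G(\varDelta)$.
For two points $x,y\in\Lambda$ of an apartment, $d(x,y)=N(x-y)$.
\end{Lem}
\begin{proof}
By (ret), a retraction maps adjacent points to points that are equal or adjacent in ${\cal H}$.
This proves the first claim, and shows that $d$ agrees on an apartment with the path metric of ${\cal H}$.
The norm $N$ equals $1$ on the neighbors of $0$.
So it remains to show that every nonzero $x\in\Lambda$ has a neighbor of norm $N(x)-1$.
We may assume $x_1\geq x_2\geq x_3\geq x_4\geq0$.
If $x_2=0$, subtract $e_1$.
Otherwise subtract $(\half,\half,\half,\half)$, noting that $|x_i-\half|\leq x_2-\half$ for $i=3,4$.
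\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Every chamber contains a point, so Lemma~\ref{lem:dist} shows that $G(\varDelta)$ is a model.

We verify (TC).
Let $v,w$ be distinct points of a line $L$, both at distance $k$ from $u$.
Choose an apartment $\varSigma$ containing $u$ and a chamber $c\supseteq\{v,L\}$.
By (ret), $v':=\rho_{\varSigma,c}(w)$ is the second point of $L$ in $\varSigma$, and $d(u,v')\leq k$ by Lemma~\ref{lem:dist}.
If $d(u,v')=k-1$, then $v'$ is the required neighbor.

So suppose $d(u,v')=k$.
Choose coordinates in $\varSigma$ such that $u=0$ and
\[
\{v,v'\}=\{(t\pm\half,y_1,y_2,y_3)\},\qquad t\geq0,\quad y_1\geq y_2\geq y_3\geq0.
\]
We have $t+\half\leq y_2$.
For $t=0$ this holds because the $y_i$ are positive half-integers.
For $t>0$ it is forced by $N(v)=N(v')$, since $|t-\half|<t+\half$.
Hence $k=y_1+y_2$, and the point
\[
x:=(t,\ y_1-\half,\ y_2-\half,\ y_3-\half)
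\]
satisfies $N(x)=k-1$.
The triple $\{v,v',x\}$ is congruent under $\tilde W$ to a triple in $T_0$, so it spans a plane incident with $L$.
By (inc), $x$ is adjacent to both $v$ and $w$.

We verify (QC).
Let $d(u,z)=k+1$, and let $v,w$ be distinct nonadjacent neighbors of $z$ at distance $k$ from $u$.
Choose an apartment $\varSigma$ containing $u$ and $z$, with coordinates such that $z=0$ and $u_1\geq u_2\geq u_3\geq u_4\geq0$.
Then $u_1+u_2=k+1$.
Let $c$ be a chamber of $\varSigma$ containing $z$, $T_0$ and $S_0$.

The point $p:=\rho_{\varSigma,c}(v)$ is a neighbor of $0$ with $N(u-p)\leq k$.
Hence $p_1+p_2\geq1$, which implies $p\in S_0$.
If $u_2=u_3$, then also $p_1+p_3\geq1$, which implies $p\in T_0$.
The retraction is an isomorphism on an apartment containing $c$ and $v$, and it fixes $c$.
Therefore $v$ itself is incident with $S_0$, and also with $T_0$ if $u_2=u_3$.
The same holds for $w$.
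As $v$ and $w$ are nonadjacent, (inc) shows that $u_2\neq u_3$, and so $u_2\geq u_3+1$.

It follows that $x:=(1,1,0,0)$ satisfies $N(u-x)=k-1$.
Let $c'$ be a chamber of $\varSigma$ containing $x$ and $S_0$.
The point $\rho_{\varSigma,c'}(v)$ lies in $S_0$. It is within distance $k$ of $u$, so it is not the vertex $z$ opposite to $x$.
Thus it is equal or adjacent to $x$.
By (ret) the same is true of $v$, and $v\neq x$ since $d(u,v)=k$.
Likewise $w$ is adjacent to $x$. This proves (QC).

Finally we recover $\varDelta$.
Consider points $z,u$ at distance $2$, and the set $K$ of their common neighbors.
The case $k=1$ of the above argument shows two things.
If $K$ is not a clique, then $z$ and $u$ lie in a symp.
And if they lie in a symp $S$, then all of $K$ lies in $S$ (take $S=S_0$).

The link of $S$ is a polar space of rank $4$ \cite[Chapter 7]{Tits}, in which $K$ is a polar space of rank $3$.
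Fix two disjoint planes of $K$.
Any point of $S$ is collinear with a whole line in each of them.
These two lines contain a nonadjacent pair, since otherwise they would span with $z$ a singular subspace of dimension $4$.
So the points of $S$ are exactly the vertices adjacent to two nonadjacent members of $K$.

Thus $G(\varDelta)$ determines the point sets of the symps.
The point sets of the other vertices are the singular subspaces of these polar spaces, that is, the nonempty intersections of their maximal cliques.
Two vertices are incident exactly when their point sets are nested, as one checks in an apartment containing both.
Since $\varDelta$ is a flag complex, it is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cox}]
The implication (a)$\Rightarrow$(b) is trivial, (b)$\Rightarrow$(c) is Theorem~\ref{thm:E}, and (c)$\Rightarrow$(a) is Theorems~\ref{thm:HH} and \ref{thm:F}.

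An affine Coxeter group with a factor $\tilde W$ of type $\tilde E$ contains some $\tilde W\times\ZZ^l$ with finite index.
By the \v{S}varc--Milnor lemma, a graph on which it acts properly and cocompactly is a model of the product of the Coxeter complex of $\tilde W$ with $\RR^l$. So this graph is not weakly modular.
Each of the other irreducible groups acts properly and cocompactly on a weakly modular graph: the $1$-skeleton of the Coxeter complex for $\tilde A$ \cite{Munro}, a square grid for $\tilde B,\tilde C,\tilde D$, the triangular grid for $\tilde G_2$, and the graph of ${\cal H}$ for $\tilde F_4$.
For reducible groups, take Cartesian products.
\end{proof}

\section{Helly graphs}\label{sec:helly}

\subsection{Uniform modular lattices $\Rightarrow$ Helly graphs}

Let $\varDelta$ be a building of type $\tilde A$.
By \cite[Section 3]{Hirai}, it is described by a uniform modular lattice $({\cal L},\preceq)$ as follows.
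Intervals of ${\cal L}$ have finite length.
The map sending $x$ to the join $x^+$ of the elements covering $x$ is an automorphism, whose $k$th power we denote by $x^{+k}$.
For any $x,y$ there is $k$ with $x\preceq y^{+k}$.
The vertices of $\varDelta$ are the orbits of this automorphism, and two of them are adjacent if they have representatives with $x\preceq y\preceq x^+$.

The metric
\[
d_\infty(x,y):=\min\{k\geq0\mid x^{-k}\preceq y\preceq x^{+k}\}
\]
is known to make ${\cal L}$ a Helly graph; see~\cite{Hae21}.
This graph has one dimension more than $\varDelta$.
We show that a suitable set of orbit representatives keeps the Helly property.

\begin{Thm}\label{thm:A}
For every affine building $\varDelta$ of type $\tilde A$, there is a Helly graph on the vertices of $\varDelta$ that contains the $1$-skeleton and is contained in the square of the $1$-skeleton.
\end{Thm}
\begin{proof}
Fix $o\in{\cal L}$, and define
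\[
b(x):=\min\{k\mid x\preceq o^{+k}\},\quad c(x):=\max\{k\mid o^{+k}\preceq x\},\quad s(x):=b(x)+c(x).
\]
The functions $b$ and $c$ are monotone, and increase by $1$ under $x\mapsto x^+$.
Moreover $b$ turns joins into maxima, and $c$ turns meets into minima.
The set ${\cal L}_0:=\{x\mid s(x)\in\{0,1\}\}$ contains exactly one element of each orbit.

Let $x_i\in{\cal L}_0$ and integers $r_i\geq0$ satisfy $d_\infty(x_i,x_j)\leq r_i+r_j$ for all $i,j$.
Then $x_i^{-r_i}\preceq x_j^{+r_j}$.
Since intervals have finite length, the elements $p=\bigvee_ix_i^{-r_i}$ and $q=\bigwedge_ix_i^{+r_i}$ exist, and $p\preceq q$.
The interval $[p,q]$ is the intersection of the balls of radius $r_i$ around $x_i$ in ${\cal L}$. We have
\[
b(p)=\max_i\,(b(x_i)-r_i),\qquad c(q)=\min_i\,(c(x_i)+r_i).
\]
An index attaining the maximum shows $b(p)+c(q)\leq1$, and an index attaining the minimum shows $b(p)+c(q)\geq0$.
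By monotonicity, $s(p)\leq1$ and $s(q)\geq0$.
If $y$ covers $x$, then $y\preceq x^+$, so $s(y)\leq s(x)+2$.
Hence the first element with $s\geq0$ on a maximal chain from $p$ to $q$ belongs to ${\cal L}_0$.
So the balls have a common point in ${\cal L}_0$.

The case of two balls shows that $d_\infty$ is the path metric of a graph on ${\cal L}_0$, and the general case shows that this graph is Helly.
If $x\in{\cal L}_0$ and $x\preceq y\preceq x^+$, then $0\leq s(y)\leq3$. So $y$ or $y^{-1}$ is in ${\cal L}_0$, and both are within $d_\infty$-distance $1$ of $x$.
Conversely, if $d_\infty(x,y)=1$, then $z=x\wedge y$ satisfies $z\preceq x,y\preceq z^+$. So $x$ and $y$ are within distance $2$ in the $1$-skeleton.
\end{proof}

\subsection{Buildings of exceptional type are not coarsely Helly}

\begin{Thm}\label{thm:count}
Let $\varDelta$ be a thick irreducible affine building of dimension $n$.
If $\varDelta\times\RR^l$ is quasi-isometric to a coarsely Helly space, then $|W|\leq2^nn!$.
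\end{Thm}
\begin{proof}
Put $m=n+l$, and let $Y$ be an asymptotic cone of $\varDelta\times\RR^l$ with a fixed base point.
Besides its CAT(0) metric, $Y$ has a bi-Lipschitz equivalent metric $d$, which comes from the coarsely Helly space.
By a {\em flat} we mean a nonempty ultralimit of sets $\varSigma_j\times\RR^l$, where the $\varSigma_j$ are apartments.

The space $(Y,d)$ is complete, and finitely many balls with $d(x_i,x_j)\leq r_i+r_j$ always have a common point.
Let $F\subseteq Y$ be finite.
Extending one point at a time along a countable dense set, we extend the inclusion of $F$ to a $1$-Lipschitz map $E(F)\to Y$. By (ts) it is isometric.
We fix such a map for each $F$, and regard $E(F)$ as a subset of $Y$.
By (dim), $E(F)$ has no cell of dimension above $m$. So its open $m$-cells are open in $E(F)$.

\begin{Clm}
For every compact subset $K$ of a flat $A$ there is a finite set $F_K$ such that $K\subseteq E(F)$ whenever $F\supseteq F_K$.
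\end{Clm}
\begin{proof}
Take a Euclidean ball $B\subseteq A$ containing $K$ in its interior, and let $F_K$ be a finite $\epsilon$-net of $\partial B$ for $d$.
By (ts), the inclusion of $F_K$ extends to a $1$-Lipschitz map $\psi:(B,d)\to E(F)$.
It moves the points of $\partial B$ by at most $2\epsilon$.
Let $p\in K$.
An ultralimit of the retractions in (ret), centered at chambers converging to $p$, gives a retraction $\rho:Y\to A$ that is $1$-Lipschitz for the CAT(0) metric and satisfies $\rho^{-1}(p)=\{p\}$.
If $\epsilon$ is small compared with the distance from $K$ to $\partial B$, then $\rho\psi|_{\partial B}$ is homotopic to the inclusion in $A\setminus\{p\}$.
So $p\in\rho\psi(B)$, and hence $p\in\psi(B)\subseteq E(F)$.
\end{proof}

Let $A$ be the limit of $\varSigma\times\RR^l$ for a fixed apartment $\varSigma$.
By the claim, some $E(F)$ contains a nonempty open subset of $A$.
This subset cannot lie in the $(m-1)$-skeleton, so it has a point $x$ in an open $m$-cell.
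By invariance of domain, a neighborhood of $x$ in $A$ is an open subset of this cell.
Hence, for small $r$, the set $O:=\{y\in A\mid d(x,y)<r\}$ is isometric to the cube $(-r,r)^m\subseteq l_\infty^m$, with $x$ as the origin.
Let ${\cal B}$ be the arrangement of the hyperplanes $y_i=0$ and $y_i=\pm y_j$ in this cube.

For each positive root $\alpha$, let $\Pi_\alpha\subseteq A$ be the Euclidean hyperplane through $x$ parallel to $\alpha^\perp\times\RR^l$.
It is a limit of walls. By (br), it bounds a half-flat $A_\alpha$ that meets $A$ exactly in $\Pi_\alpha$ and forms a flat with each half of $A$.
By the claim, some tight span $E\subseteq Y$ contains a neighborhood of $x$ in $A$ and in every $A_\alpha$.
Shrink $r$ so that these neighborhoods contain all points of $A$ and of the $A_\alpha$ within distance $2r$ of $x$, and so that $E_r:=\{y\in E\mid d(x,y)<r\}$ meets only cells whose closures contain $x$.

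No point of $\Pi_\alpha\cap O$ lies in an open $m$-cell of $E$.
Otherwise, by invariance of domain, $A$ would contain a neighborhood of this point in $E$, whereas points of $A_\alpha\setminus A$ accumulate at it.

We show that no open chamber $\Omega$ of ${\cal B}$ meets a hyperplane $\Pi_\alpha$.
As above, $\Omega$ meets an open $m$-cell $C$ of $E$.
The set $C\cap E_r$ is convex in $C$, hence connected.
Its intersection with $A$ is closed in it, and is open in it by invariance of domain.
Thus $C\cap E_r$ is an open subset of $O$.
By (ts), it is isometric to the intersection of $(-r,r)^m$ with an open convex cone bounded by hyperplanes of the form $y_i=0$ or $y_i=\pm y_j$, with $x$ corresponding to the apex.
By Mankiewicz's theorem~\cite{Man}, an isometry between connected open subsets of normed spaces extends to an affine isometry.
The linear isometries of $l_\infty^m$ are the signed permutations.
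Therefore $C\cap E_r$ is a convex cone in $O$ bounded by hyperplanes of ${\cal B}$.
It follows that $\Omega\subseteq C$, and so $\Omega$ misses every $\Pi_\alpha$.

The hyperplanes $\Pi_\alpha$ cut $A$ into $|W|$ open sectors, and each chamber of ${\cal B}$ lies in one sector.
Their intersection $\bigcap_\alpha\Pi_\alpha$ has dimension $l$, so it contains a point $y\in O$ in an open face of ${\cal B}$ of dimension at least $l$.
Every sector has $y$ in its closure, and hence contains a chamber of ${\cal B}$ having $y$ in its closure.
The number of such chambers is the order of a parabolic subgroup of rank at most $n$ in the Weyl group of type $B_m$.
This order has the form $2^{j_0}j_0!\prod_{i\geq1}(j_i+1)!$ with $\sum_{i\geq0}j_i\leq n$.
Since $(j+1)!\leq2^jj!$, it is at most $2^nn!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(d) follows from Theorem~\ref{thm:count} and the table
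\[
\begin{array}{c|ccccc}
 &G_2&F_4&E_6&E_7&E_8\\ \hline
|W|&12&1152&51840&2903040&696729600\\
2^nn!&8&384&46080&645120&10321920
\end{array}
\]

(d)$\Rightarrow$(a) is Theorem~\ref{thm:A} for type $\tilde A$. Buildings of type $\tilde B$, $\tilde C$ and $\tilde D$ have Helly thickenings by \cite{CCHO,Hae21}.

(d)$\Rightarrow$(c) is known: use \cite{Hirai} with $l=1$ for type $\tilde A$, and \cite[Section 6.8]{CCHO} with $l=0$ for type $\tilde C$.
The latter does not assume thickness. So it also covers $\tilde B_n$ and $\tilde D_n$, after each apartment is subdivided by the walls of $\tilde C_n$.

(c)$\Rightarrow$(b). Let $G$ be the orientable modular graph.
If $G$ contained isometric cubes of unbounded dimension, it would contain isometric grids $\{0,\ldots,t\}^{n+l+1}$ for all $t$.
Then some asymptotic cone of $G$ would contain an $(n+l+1)$-dimensional cube, contrary to (dim).
Hence the edges added in (thk) have bounded length, and the resulting coarsely Helly graph is quasi-isometric to $G$.
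\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{Weaker forms of nonpositive curvature.}
For $\tilde E_7$ and $\tilde E_8$ we used only (N1), and hence only (qm).
So these buildings have no model even among graphs whose metric triangles are all equilateral.
The quadrangle condition is used directly only for $\tilde E_6$.

\paragraph{Thickenings in type $\tilde F_4$.}
The graph $G(\varDelta)$ uses only the special vertices of $\varDelta$, so it is not a thickening in the sense of \cite{HH}.
We do not know whether type $\tilde F_4$ has a weakly modular model containing the whole $1$-skeleton.
Among thick or thin irreducible affine buildings, this is the only case of the Haettel--Huang conjecture that remains undecided.

\paragraph{The role of equivariance.}
Theorem~\ref{thm:E} needs symmetry, since a single apartment is quasi-isometric to a grid.
We have not decided whether a {\em thick} building of type $\tilde E$ can be quasi-isometric to a weakly modular graph.
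By Theorem~\ref{thm:main2}, such a graph could be neither Helly nor orientable modular.
Theorem~\ref{thm:A} shows that equivariance can make a real difference for thick buildings.

\begin{thebibliography}{99}
\bibitem{AB} P. Abramenko and K. S. Brown, {\it Buildings: Theory and Applications}, Springer, 2008.
\bibitem{BC} H.-J. Bandelt and V. Chepoi, A Helly theorem in weakly modular space, {\it Discrete Math.} {\bf 160} (1996), 25--39.
\bibitem{Bourbaki} N. Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.
\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, Weakly modular graphs and nonpositive curvature, {\it Mem. Amer. Math. Soc.} {\bf 268} (2020), no.~1309.
\bibitem{Chepoi} V. Chepoi, Classification of graphs by means of metric triangles, {\it Metody Diskret. Analiz.} {\bf 49} (1989), 75--93.
\bibitem{Coxeter} H. S. M. Coxeter, {\it Regular Polytopes}, 3rd ed., Dover, 1973.
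\bibitem{Dress} A. W. M. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups, {\it Adv. Math.} {\bf 53} (1984), 321--402.
\bibitem{Hae16} T. Haettel, Higher rank lattices are not coarse median, {\it Algebr. Geom. Topol.} {\bf 16} (2016), 2895--2910.
\bibitem{Hae22} T. Haettel, Injective metrics on buildings and symmetric spaces, {\it Bull. Lond. Math. Soc.} {\bf 54} (2022); arXiv:2101.09367.
\bibitem{Hae21} T. Haettel, Lattices, injective metrics and the $K(\pi,1)$ conjecture, arXiv:2109.07891.
\bibitem{HH} T. Haettel and J. Huang, Lattices, Garside structures and weakly modular graphs, {\it J. Algebra} (2024); arXiv:2211.03257.
\bibitem{Hagen} M. F. Hagen, Cocompactly cubulated crystallographic groups, {\it J. Lond. Math. Soc.} {\bf 90} (2014), 140--166.
\bibitem{Hirai} H. Hirai, Uniform modular lattices and affine buildings, {\it Adv. Geom.} {\bf 20} (2020), 375--390; arXiv:1801.00240.
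\bibitem{Hoda} N. Hoda, Crystallographic Helly groups, {\it Bull. Lond. Math. Soc.} {\bf 55} (2023).
\bibitem{KL} B. Kleiner and B. Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, {\it Publ. Math. IH\'ES} {\bf 86} (1997), 115--197.
\bibitem{Lang} U. Lang, Injective hulls of certain discrete metric spaces and groups, {\it J. Topol. Anal.} {\bf 5} (2013), 297--331.
\bibitem{LS} U. Lang and T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, {\it Int. Math. Res. Not.} (2005), 3625--3655.
\bibitem{Man} P. Mankiewicz, On extension of isometries in normed linear spaces, {\it Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} {\bf 20} (1972), 367--371.
\bibitem{Munro} Z. Munro, Weak modularity and $\tilde A_n$ buildings, arXiv:1906.10259.
\bibitem{Tits} J. Tits, {\it Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.
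\bibitem{Weiss} R. M. Weiss, {\it The Structure of Affine Buildings}, Ann. of Math. Stud. 168, Princeton University Press, 2009.
\end{thebibliography}

\end{document}
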